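\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={150mm,220mm},centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Quintic viscoelastic wave model]{Exponential attractor for the quintic viscoelastic wave model with time-dependent memory kernels}
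\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation of aging viscoelastic materials
\[
\partial_{tt}u-\Delta u-\int_0^\infty\mu_t(s)\Delta\eta^t(s)\,ds+f(u)=g
\]
in a smooth bounded domain of $\R^3$. Li and Yang constructed a regular time-dependent exponential attractor when $f$ grows at most cubically. Keeping their phase spaces and their hypotheses on the kernel, we prove global well-posedness and the existence of such an attractor for every subquintic growth rate, and for the energy-critical nonlinearities $f(u)=\gamma u^5+o(|u|^5)$. The usual Strichartz estimates are false for this model. We replace them by estimates in $L^6_x$ for the $2$-variation in time, which are uniform in the mass of the kernel. Along the way we prove that the Strichartz norm of a defocusing quintic wave in a smooth bounded domain is bounded in terms of its energy.
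\end{abstract}

\maketitle

\noindent\textbf{Keywords}: Viscoelastic wave model; time-dependent memory kernel; quintic nonlinearity; exponential attractors; energy-to-Strichartz estimate.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:} 37L30, 35B41, 35B33, 35L71, 45K05.

\section{Introduction}

Let $\Omega\subset\R^3$ be a smooth bounded domain and let $A=-\Delta$ with the Dirichlet boundary condition. This paper deals with the problem
\begin{gather}
\partial_{tt}u+Au+\int_0^\infty\mu_t(s)A\eta^t(s)\,ds+f(u)=g,\qquad t>\tau,\label{eq}\\
\eta^t(s)=\begin{cases}u(t)-u(t-s),&s\le t-\tau,\\ \eta_\tau(s-t+\tau)+u(t)-u_\tau,&s>t-\tau,\end{cases}\label{eta}\\
(u(\tau),\partial_tu(\tau),\eta^\tau)=(u_\tau,v_\tau,\eta_\tau).\label{ic}
\end{gather}
Here $\eta$ is the history variable of Dafermos \cite{Daf}. The dependence of $\mu_t$ on $t$ accounts for aging. The mass of $\mu_t$ may tend to infinity, as it does when the material turns into a Kelvin--Voigt solid.

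The model and its well-posedness are due to Conti, Danese, Giorgi and Pata \cite{CDGP}. Conti, Danese and Pata \cite{CDP} obtained a regular time-dependent global attractor in the sense of \cite{CPT}. Li and Yang \cite{LY} then introduced time-dependent exponential attractors and constructed one for \eqref{eq}--\eqref{ic}. Kernels independent of $t$ had been treated in \cite{DGP}. In all these works $f$ grows at most cubically.

The energy, however, is finite on the phase space up to quintic growth. For the weakly damped wave equation, Kalantarov, Savostianov and Zelik \cite{KSZ} reached this exponent by means of the Strichartz estimates in domains \cite{BLP,BSS}; see \cite{SZ,LLN,SCN} for later developments. For equations with memory, faster than cubic growth has been handled with the help of extra terms, such as $-\Delta\partial_{tt}u$ \cite{CMP} or a nonlinear friction \cite{GRSTT}. We know of no attractor result beyond the cubic case for \eqref{eq} itself, even when the kernel does not depend on $t$. There are two obstacles. First, a part of $u$ creeps instead of propagating, so that even linear solutions need not belong to $L^5_tL^{10}_x$ (Remark \ref{fail}). Second, the speed of propagation varies in time and is unbounded.

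We show that the theorem of \cite{LY} holds up to and including the quintic exponent, with no further condition on the kernel (Theorems \ref{wp} and \ref{main}). For higher powers the energy is no longer defined on the whole phase space. At the exponent five, and only there, we need a structural condition: $f(u)/u^5$ must have a limit. We do not know whether this condition can be dropped. The strategy is as follows.

(i) We measure solutions by the $L^6_x$ norm of their $2$-variation in time. This norm controls both the creeping and the propagating part, and it is invariant under the change of time that normalizes the speed. Norms with the time variable inside were applied to the quintic wave equation in $\R^3$ by Beceanu and Goldberg \cite{BeG}. Their link with spectral clusters is used in \cite{BLP}. For the $2$-variation in other critical problems, see \cite{HHK}.

(ii) By a commutator argument we improve the bound for the square of the resolvent of $A$ that follows from the spectral cluster estimate of Smith and Sogge \cite{SS}. This yields off-diagonal resolvent bounds, whose self-dual case is contained in the work of Cuenin \cite{Cu}, and a weak dispersive estimate. From the latter we derive the energy-to-Strichartz estimate in $\Omega$ (Theorem \ref{ets}). That estimate is known in $\R^3$ \cite{BG,Tao} and on the torus \cite{SZ}, and \cite{SZ} records it as unknown in bounded domains. The proof counts bubbles in the spirit of \cite{Bo,BG,Tao}. For related work outside obstacles, see \cite{GG,LL}.

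(iii) We do not seek uniform space-time bounds on bounded sets of the phase space. Instead, the dissipation integral drives each trajectory close to an equilibrium within a uniform time, and a small neighborhood of a regular ball is attracted exponentially by that ball.

Section 2 gives a local form of the abstract criterion of \cite{LY}. Section 3 contains the assumptions and the main results. The key estimates are in Section 4, and the main results are proved in Section 5.

\section{Time-dependent exponential attractors}

Let $U(t,\tau):X_\tau\to X_t$, $t\ge\tau$, be a process on Banach spaces $\{X_t\}_{t\in\R}$, that is, $U(\tau,\tau)=\mathrm{Id}$ and $U(t,s)U(s,\tau)=U(t,\tau)$. Let $\BB_t(R)$ be the closed ball of radius $R$ about zero in $X_t$. A family $\{B(t)\}$ is \emph{uniformly bounded} if $B(t)\subset\BB_t(R)$ for some $R$ and all $t$. We write $\dist$ for the Hausdorff semidistance.

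\begin{definition}[\cite{LY}]\label{defE}
A uniformly bounded family $\{E(t)\}$ is a \emph{time-dependent exponential attractor} if:
\begin{itemize}
\item[(i)] the sets $E(t)$ are compact and $\sup_t\dim_f(E(t);X_t)<\infty$;
\item[(ii)] $U(t,\tau)E(\tau)\subset E(t)$ for $t\ge\tau$;
\item[(iii)] there is $\beta>0$ such that, for every $R$ and suitable $C_R,T_R$,
\[
\dist_{X_t}(U(t,\tau)\BB_\tau(R),E(t))\le C_Re^{-\beta(t-\tau)}\quad\text{whenever }t-\tau\ge T_R.
\]
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Theorem 2.5]{LY}}]\label{crit}
Let $\{B(t)\}$ be a uniformly bounded family of closed sets. Suppose that there are $T,L_1>0$, $\vartheta\in(0,1/2)$ and a Banach space $Z$ with a compact seminorm $n_Z$ such that, for every $\tau$:
\begin{itemize}
\item[$(H_1)$] $U(t,\tau)B(\tau)\subset B(t)$ for $t-\tau\ge T$;
\item[$(H_2)$] $U(t,\tau)$ is $L_1$-Lipschitz on $B(\tau)$ for $0\le t-\tau\le T$;
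\item[$(H_3)$] there is an $L_1$-Lipschitz map $K_\tau:B(\tau)\to Z$ such that, for $x,y\in B(\tau)$,
\[
\|U(\tau+T,\tau)x-U(\tau+T,\tau)y\|_{X_{\tau+T}}\le\vartheta\|x-y\|_{X_\tau}+n_Z(K_\tau x-K_\tau y).
\]
\end{itemize}
Then there are sets $E(t)\subset B(t)$ satisfying (i) and (ii) of Definition \ref{defE}, and $C,\beta,T_0>0$ such that $\dist_{X_t}(U(t,\tau)B(\tau),E(t))\le Ce^{-\beta(t-\tau)}$ for $t-\tau\ge T_0$.
\end{theorem}

The next corollary is a variant of the transitivity of exponential attraction \cite{FGMZ}. It requires a Lipschitz bound only near $B(\tau)$.

\begin{corollary}\label{loc}
Suppose in addition that there are $\e>0$ and $L_2\ge1$ with the following properties.
\begin{itemize}
\item[$(H_4)$] If $y\in B(\tau)$ and $d=\|x-y\|_{X_\tau}\le\e$, then $\|U(t,\tau)x-U(t,\tau)y\|_{X_t}\le L_2d$ for $0\le t-\tau\le T$, and $\dist(U(\tau+T,\tau)x,B(\tau+T))\le d/2$.
\item[$(H_5)$] For each $R$ there is $T_R$ such that every $x\in\BB_\tau(R)$ satisfies $\dist(U(t_0,\tau)x,B(t_0))<\e$ for some $t_0\in[\tau,\tau+T_R]$.
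\end{itemize}
Then $\{E(t)\}$ is a time-dependent exponential attractor.
\end{corollary}

\begin{proof}
Put $x(t)=U(t,\tau)x$ and $t_n=t_0+nT$. By $(H_4)$, $\dist(x(t_n),B(t_n))<2^{-n}\e$. Fix an integer $j$ with $2^j\ge2L_2$. For large $t$ let
\[
k=\Big\lfloor\frac{t-t_0}{(j+1)T}\Big\rfloor,\qquad n=\Big\lfloor\frac{t-t_0}T\Big\rfloor-k+1\ge jk,
\]
so that $(k-1)T\le t-t_n<kT$. Choose $y\in B(t_n)$ within $2^{-jk}\e$ of $x(t_n)$. Applying $(H_1)$ and $(H_4)$ $k$ times gives $\|x(t)-U(t,t_n)y\|_{X_t}\le2^{-k}\e$. Hence $\dist(x(t),E(t))\le2^{-k}\e+Ce^{-\beta(k-1)T}$.
\end{proof}

\section{Preliminaries and main results}

Let $H^k=D(A^{k/2})$, with norm $\|\cdot\|_k$, and let
\[
\mathcal M^k_t=L^2_{\mu_t}(\R^+;H^{k+1}),\qquad \HH^k_t=H^{k+1}\times H^k\times\mathcal M^k_t .
\]
The closed balls about zero in $\HH_t^k$ are $\BB_t^k(R)$. The index $k=0$ is dropped, and $\|\cdot\|_{p\to q}$ is the operator norm from $L^p(\Omega)$ to $L^q(\Omega)$. The constants $C,c>0$ and the increasing functions $\Q$ never depend on the initial time.

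\subsection{Assumptions and well-posedness}

\begin{assumption}\label{ass}
(i) $g\in H$, $f\in C^2(\R)$, $f(0)=0$, and
\begin{equation}\label{f}
|f''(u)|\le C(1+|u|^3),\qquad\liminf_{|u|\to\infty}f'(u)>-\lambda_1,\qquad\gamma:=\lim_{|u|\to\infty}\frac{f(u)}{u^5}\ \text{ exists},
\end{equation}
where $\lambda_1$ is the first eigenvalue of $A$.

(ii) The kernel $\mu_t(s)\ge0$ and its mass $\kappa(t)=\int_0^\infty\mu_t(s)\,ds$ obey the axioms of \cite{CDP,LY}:
\begin{itemize}
\item[$(M_1)$] each $\mu_t$ is nonincreasing, absolutely continuous and summable;
\item[$(M_2)$] $\mu_t\le K_\tau(t)\mu_\tau$ for $t\ge\tau$, with $K_\tau\in L^1_{\rm loc}[\tau,\infty)$;
\item[$(M_3)$] $\mu_t(s)$ is differentiable in $t$ for a.e.\ $s$, and $\mu,\partial_t\mu\in L^\infty_{\rm loc}(\R\times\R^+)$;
\item[$(M_4)$] $\nu_t:=-\partial_t\mu_t-\partial_s\mu_t\ge\delta\kappa(t)\mu_t$ for some $\delta>0$;
\item[$(M_5)$] $\inf_t\kappa(t)>0$;
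\item[$(M_6)$] $\int_0^\infty|\partial_t\mu_t(s)|\,ds\le C\kappa(t)^2$;
\item[$(M_7)$] $\mu_t(0)\le C\kappa(t)^2$;
\item[$(M_8)$] on each bounded interval of times, $\int_\e^{1/\e}\mu_t(s)\,ds\ge\kappa(t)/2$ for some $\e>0$.
\end{itemize}
\end{assumption}

Necessarily $\gamma\ge0$. If $|f''(u)|\le C(1+|u|^{p-2})$ with $p<5$, the last condition in \eqref{f} holds automatically with $\gamma=0$. The hypothesis of \cite{LY} is the case $p=3$.

For a function $\phi$ on an interval $I$, set
\[
[\phi]_I=\sup_{t_0<\dots<t_n\text{ in }I}\Big(\sum_i|\phi(t_i)-\phi(t_{i-1})|^2\Big)^{1/2},\qquad\phi_I^*=\sup_I|\phi|+[\phi]_I .
\]
Let $\X(I)$ and $\Y(I)$ be the Banach spaces of measurable scalar or vector functions $u(x,t)$, continuous in $t\in I$ for a.e.\ $x$, for which the respective norms
\[
\|u\|_{\X(I)}=\|u_I^*\|_{L^6(\Omega)},\qquad\|u\|_{\Y(I)}=\|u_I^*\|_{L^{6/5}(\Omega)}
\]
are finite. Replacing $u_I^*$ by $[u]_I$ defines the seminorms $[u]_{\X(I)}$ and $[u]_{\Y(I)}$. All of these are invariant under increasing changes of time. We have $(\phi\psi)^*\le\phi^*\psi^*$ and $[u]_{\X(I)}\le C\|\partial_tu\|_{L^1(I;H^1)}$. If $I$ is cut into consecutive closed intervals $I_j$, then $\sum[\phi]_{I_j}^2\le[\phi]_I^2\le C\sum(\phi_{I_j}^*)^2$. With Minkowski's inequality, this gives
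\begin{equation}\label{sum}
\sum_j[u]^2_{\Y(I_j)}\le[u]^2_{\Y(I)},\qquad\sum_j[u]^6_{\X(I_j)}\le[u]^6_{\X(I)},\qquad\|u\|^2_{\X(I)}\le C\sum_j\|u\|^2_{\X(I_j)}.
\end{equation}
For $u\in\X(I)$, the quantities $[u]_{\X([a,b])}$ and $\|u\|_{\X([a,b])}$ are continuous in $a\le b$, by \cite[Proposition 5.8]{FV} and dominated convergence.

\begin{definition}
A \emph{solution} on $I=[\tau,T]$ is a function $z(t)=(u(t),\partial_tu(t),\eta^t)\in\HH_t$ with
\[
u\in L^\infty(I;H^1)\cap\X(I),\qquad\partial_tu\in L^\infty(I;H),\qquad\partial_{tt}u\in L^1(I;H^{-1}),
\]
which satisfies \eqref{eta}, \eqref{ic} and, for a.e.\ $t$, equation \eqref{eq} in $H^{-1}$.
\end{definition}

This is the notion of \cite{CDGP,LY} with the extra requirement $u\in\X(I)$. For cubic $f$ the requirement is automatic by Lemma \ref{lin}, because then $f(u)\in L^\infty(I;H)$. With $F(u)=\int_0^uf$, put
\[
\mathcal L(t)=\|z(t)\|^2_{\HH_t}+2\int_\Omega\big(F(u)-gu\big)\,dx,\qquad D(t)=\int_0^\infty\nu_t(s)\|\eta^t(s)\|_1^2\,ds .
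\]

\begin{theorem}\label{wp}
Under Assumption \ref{ass}, each $z_\tau\in\HH_\tau$ generates a unique global solution $z(t)=U(t,\tau)z_\tau$. It satisfies $(u,\partial_tu)\in C([\tau,\infty);H^1\times H)$ and
\begin{equation}\label{energy}
\mathcal L(t)+\int_\tau^tD=\mathcal L(\tau).
\end{equation}
The maps $U(t,\tau):\HH_\tau\to\HH_t$ are continuous, form a process, and send $\HH^1_\tau$ into $\HH^1_t$.
\end{theorem}

\subsection{Main results}

\begin{theorem}\label{main}
Under Assumption \ref{ass}, the process $U(t,\tau):\HH_\tau\to\HH_t$ has a time-dependent exponential attractor $\{E(t)\}$, and $E(t)\subset\BB_t^1(R_*)$ for some $R_*$ and all $t\in\R$.
\end{theorem}

The time-dependent global attractor is the smallest uniformly bounded family of compact sets that is pullback attracting. It exists as soon as one such family exists \cite{CPT}. Hence Theorem \ref{main} has the following consequence.

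\begin{corollary}
Under Assumption \ref{ass}, the time-dependent global attractor exists. Its sections are uniformly bounded in $\HH_t^1$ and have uniformly bounded fractal dimension in $\HH_t$.
\end{corollary}

\section{Some key estimates}

We use the following known results.
\begin{itemize}
\item[(K1)] The kernel $p_h$ of $e^{-hA}$ satisfies $|\nabla_x^j\nabla_y^kp_h(x,y)|\le Ch^{-(3+j+k)/2}e^{-c|x-y|^2/h}$ for $j,k\in\{0,1\}$. For $1<q<\infty$, the semigroup is bounded analytic on $L^q$ and $\nabla A^{-1/2}$ is bounded on $L^q$. These facts are classical in smooth bounded domains.
\item[(K2)] $\|\mathbf 1_{[k,k+1)}(\sqrt A)\|_{2\to q}\le C(1+k)^{1-3/q}$ for $5\le q\le\infty$. The case $q=5$ is \cite[Theorem 7.1]{SS}, and the others follow from it and (K1).
\item[(K3)] On time intervals of length at most one, the $L^4L^{12}$ and $L^5L^{10}$ norms of a solution of $\partial_{ss}w+Aw=G$ are controlled by the $H^1\times H$ norm of its data plus $\|G\|_{L^1H}$ \cite{BSS}. For data in $H^1\times H$, the equation
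\begin{equation}\label{nlw}
\partial_{ss}V+AV+V^5=0
\end{equation}
has a unique global finite energy solution in $L^5_{\rm loc}L^{10}$, and its energy is conserved \cite{BLP}.
\item[(K4)] On any time interval, a finite energy $L^5L^{10}$ solution of $\partial_{ss}V-\Delta V+V^5=0$ in $\R^3$ has its $L^8_{s,x}$ norm bounded by a function of its energy \cite{BG,Tao}.
\item[(K5)] $\|\phi\|_{L^6}^6\le C\|\nabla\phi\|^2\big(\sup_{x,r}r^{-2}\int_{B(x,r)}\phi^2\big)^2$ for $\phi\in H^1(\R^3)$ \cite[Theorem 1.1]{PP}.
\item[(K6)] The linear process $U_0$, corresponding to $f=g=0$, satisfies $\|U_0(t,\tau)z\|_{\HH_t^k}\le C_0e^{-\omega(t-\tau)}\|z\|_{\HH_\tau^k}$ for some $\omega>0$ and $k=0,1$. For $k=0$ this is \cite[Corollary 4.3]{CDP}, and $U_0$ commutes with $A^{1/2}$.
\end{itemize}

\subsection{The resolvent}

For $\zeta=\lambda+i\beta$ with $\lambda\in\R$ and $\beta\ge1$, write
\[
R_\zeta=(A-\zeta^2)^{-1},\qquad N=|\zeta|,\qquad\Lambda=\min\{\beta,N/\beta\}.
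\]

\begin{lemma}\label{res}
For $p,q\in(5,\infty]$ there is $\e>0$ such that
\begin{align}
\|R_\zeta^2\|_{p'\to q}&\le CN^{-3/p-3/q}\beta^{-1}\Lambda^{-\e},\label{res1}\\
\|R_\zeta-R_{iN}\|_{p'\to q}&\le CN^{1-3/p-3/q}.\label{res2}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: bounds without gain.} For $r\ge0$ we have $|r^2-\zeta^2|\ge c(|r-|\lambda||+\beta)(r+N)$. Summing (K2) over $k$ by the Cauchy--Schwarz inequality, and using the spectral theorem, we get
\begin{equation}\label{res3}
\|R_\zeta\|_{2\to q}\le CN^{-3/q}\beta^{-1/2}\quad(5\le q\le\infty),\qquad\|AR_\zeta\|_{2\to2}\le CN/\beta .
\end{equation}
By duality, \eqref{res1} holds with $\e=0$ for $p,q\in[5,\infty]$. By (K1), $\|\nabla R_{iN}\|_{5\to5}\le CN^{-1}$ and $\|\nabla R_{iN}\|_{2\to5}\le CN^{-1/10}$. Since $R_\zeta=R_{iN}(1+(\zeta^2+N^2)R_\zeta)$, it follows that
\begin{equation}\label{res4}
\|\nabla R_\zeta\|_{2\to5}\le CN^{2/5}\beta^{-1/2}.
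\end{equation}
Integration along the arc $\zeta'=Ne^{i\theta}$ gives
\begin{equation}\label{arc}
R_\zeta-R_{iN}=\int_{iN}^\zeta2\zeta'R_{\zeta'}^2\,d\zeta' .
\end{equation}
Using $\|R_{\zeta'}^2\|_{1\to\infty}\le C/(N\sin\theta)$, we obtain the kernel bound
\begin{equation}\label{res5}
|R_\zeta(x,y)|\le C|x-y|^{-1}+CN\log(2N/\beta).
\end{equation}

\emph{Step 2: a direction of slow variation.} Fix $x_0,y\in\Omega$, and let $G=R_\zeta(\cdot,y)$ and $K=\beta R_\zeta G$. Thus $K/\beta$ is the kernel of $R_\zeta^2$ with pole $y$. By \eqref{res3}, \eqref{res4} and Morrey's inequality, $\|G\|\le C\beta^{-1/2}$ and
\begin{equation}\label{res6}
\|K\|_{L^\infty}\le C,\qquad\|K\|_{L^5}^5\le CN^{-3},\qquad|K(x)-K(x')|\le C(N|x-x'|)^{2/5}.
\end{equation}
For each point of $\overline\Omega$ there are two smooth functions on $\overline\Omega$, with zero normal derivative on $\partial\Omega$, whose gradients are independent near that point. At a boundary point, cut off the two tangential functions of a system of normal coordinates. By compactness, finitely many pairs suffice. A unit linear combination of one pair gives a function $\varphi$ with
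\[
\partial_n\varphi=0\text{ on }\partial\Omega,\qquad\varphi(x_0)=\varphi(y),\qquad|\nabla\varphi(x_0)|\ge c,\qquad\|\varphi\|_{C^4}\le C.
\]
The operator $P=[\varphi,A]=2\nabla\varphi\cdot\nabla+\Delta\varphi$ preserves the Dirichlet condition, and $[A,P]$ is a differential operator of order two. On smooth functions we therefore have $[R_\zeta,\varphi]=R_\zeta PR_\zeta$ and $[P,R_\zeta]=R_\zeta[A,P]R_\zeta$, whence
\[
PR_\zeta^2=[R_\zeta,\varphi]+R_\zeta[A,P]R_\zeta^2 .
\]
Applying this to approximations of $\delta_y$ gives
\[
PK=\beta(\varphi(y)-\varphi)G+\beta R_\zeta[A,P]R_\zeta G .
\]
By \eqref{res3}, the last term is at most $CN/\beta$ in $L^\infty$. Put $\ell=\Lambda^{1/4}/N\le1$. By \eqref{res5}, for $|x-x_0|\le C\ell$ and $x\ne y$,
\[
\ell\,|\nabla\varphi\cdot\nabla K(x)|\le C\ell\Big(\beta+\beta\ell N\log\frac{2N}\beta+\frac N\beta\Big)\le C\Lambda^{-1/4}.
\]

\emph{Step 3: the gain.} Follow the flow of $\nabla\varphi$ from $x_0$ for a time $c\ell$. This gives an arc in $\Omega$, of diameter at least $c'\ell$, along which $K$ varies by at most $C\Lambda^{-1/4}$. Let $\alpha=|K(x_0)|$. Either $\alpha\le2C\Lambda^{-1/4}$, or by \eqref{res6} we have $|K|\ge\alpha/4$ within distance $c\alpha^{5/2}/N$ of the arc. In the second case
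\[
c\,\alpha^5\cdot\ell\alpha^5N^{-2}\le\|K\|_{L^5}^5\le CN^{-3}.
\]
In both cases $\alpha\le C\Lambda^{-1/40}$. This is \eqref{res1} for $p=q=\infty$, and interpolation with Step 1 gives the general case. Finally, \eqref{res2} follows from \eqref{arc} and \eqref{res1}, because the integral of $\big((N\sin\theta)^{-\e}+\sin^\e\theta\big)/\sin\theta$ over $\{\sin\theta\ge1/N\}$ is bounded independently of $N$.
\end{proof}

\begin{lemma}\label{disp}
Let $S(s)=A^{-1/2}\sin(sA^{1/2})$. There is $\e>0$ such that, for $0<h\le s\le1$ and $\phi\in W_0^{1,6/5}(\Omega)$,
\[
\|e^{-h^2A}S(s)\phi\|_{L^\infty}\le Ch^{-1/2}\big((h/s)^\e+s^\e\big)\|\nabla\phi\|_{L^{6/5}}.
\]
\end{lemma}

\begin{proof}
Let $\|\nabla\phi\|_{L^{6/5}}=1$. Then $\|\phi\|\le C$, and $A^{1/2}\phi=(\nabla A^{-1/2})^*\nabla\phi$ is bounded in $L^{6/5}$. Hence $\phi_N=e^{-A/N^2}\phi$ satisfies $\|\phi-\phi_N\|_{L^{6/5}}\le C/N$ and $\|A\phi_N\|_{L^{6/5}}\le CN$. From \eqref{res1}, \eqref{res3} and
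\[
R_\zeta^2\phi=R_\zeta^2(\phi-\phi_N)+\zeta^{-2}\big(R_\zeta^2A\phi_N-R_\zeta\phi_N\big)
\]
we get $\|R_\zeta^2\phi\|_{L^\infty}\le CN^{-3/2}\beta^{-1}\Lambda^{-\e}$, where we may take $\e<1/2$. Apply Cauchy's formula for the derivative to the entire function $\psi(z)=\cos(s\sqrt z)e^{-h^2z}$, on the parabola $z=(\lambda+i/s)^2$. It gives
\[
\|\psi'(A)\phi\|_{L^\infty}\le Cs\int_\R e^{-h^2\lambda^2}|\lambda|^{-1/2}\big(s^\e+(s|\lambda|)^{-\e}\big)\,d\lambda\le Csh^{-1/2}\big(s^\e+(h/s)^\e\big).
\]
Since $\psi'(A)=-\frac s2e^{-h^2A}S(s)-h^2\psi(A)$ and $\|h^2\psi(A)\phi\|_{L^\infty}\le Ch^{1/2}$, the lemma follows.
\end{proof}

\subsection{The energy-to-Strichartz estimate}

\begin{theorem}\label{ets}
Every solution of \eqref{nlw} given by {\rm(K3)}, with energy at most $E$, satisfies $\|V\|_{L^5(0,1;L^{10})}\le\Q(E)$.
\end{theorem}

\begin{proof}
In this proof, constants may depend on $E$. By H\"older's inequality,
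\begin{equation}\label{hold}
\|V\|_{L^5L^{10}}^5\le\|V\|_{L^8}^2\|V\|_{L^4L^{12}}^3 .
\end{equation}
By (K3) and a continuity argument, there is $\e_1=\e_1(E)$ such that $\|V\|_{L^4(J;L^{12})}\le C$ whenever $|J|\le1$ and $\|V\|_{L^8(J\times\Omega)}\le\e_1$.

Let $M$ be an integer. Suppose that there are solutions $V_n$ with energy at most $E$, and times $T_n\to0$, such that $[0,T_n]$ splits into $M$ intervals on each of which $V_n$ has $L^8$ norm exactly $\e_1$. We shall prove that $M\le C$. It follows that the $L^5L^{10}$ norms of all solutions are uniformly bounded on some interval $[0,T(E)]$, and conservation of energy then gives the theorem.

\emph{Step 1: each interval carries a bubble.} Let $J$ be one of the intervals, and extend $V=V_n$ by zero outside $\Omega$. For $L=c|J|^{-1/2}$ with $c$ small, $\min(|V|,L)$ has $L^8(J\times\Omega)$ norm at most $\e_1/2$. So $\phi=(|V|-L)_+$ satisfies
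\[
\e_1/2\le\|\phi\|_{L^8}\le\|\phi\|_{L^\infty L^6}^{1/2}\|\phi\|_{L^4L^{12}}^{1/2}.
\]
By (K5), $\int_{B(x,r)}\phi(s)^2\ge cr^2$ for some $s\in J$ and some ball. Since $\int\phi^2\le L^{-4}\int V^6$, we have $r\le C|J|$. Since $\|\partial_sV\|\le C$, we obtain a cylinder
\begin{equation}\label{bubble}
Q=[s',s'+c_1r]\times B(x,r)\subset J\times\R^3\qquad\text{with}\qquad\int_QV^2\ge cr^3 .
\end{equation}
Denote the parameters of these cylinders by $(s_n^j,x_n^j,r_n^j)$, $1\le j\le M$. Along a subsequence, each of the quantities
\[
\big|\log(r_n^j/r_n^k)\big|+\big(|s_n^j-s_n^k|+|x_n^j-x_n^k|\big)/r_n^j
\]
either stays bounded or tends to infinity. Boundedness defines an equivalence relation on $\{1,\dots,M\}$.

\emph{Step 2: each class has at most $C$ elements.} Fix a representative $(s_n,x_n,r_n)$ of a class. Let $W_n$ be the free wave with the same initial data as $V_n$. Extend both functions by zero outside $[0,T_n]\times\Omega$ and rescale them by $\phi\mapsto r_n^{1/2}\phi(s_n+r_ns,x_n+r_nx)$.

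Along a subsequence, the rescaled time intervals converge to an interval $J_\infty$ with left endpoint $\alpha\in[-\infty,0]$. As $r_n\to0$, the rescaled domains converge to $\R^3$ or to a half-space. The rescaled functions converge to limits $V_\infty,W_\infty$, strongly in $L^2_{\rm loc}(\R^4)$ and weakly in $L^8$, $L^5L^{10}$ and $L^4L^{12}$. Their Cauchy data converge weakly at each time, being equicontinuous in $L^2_{\rm loc}\times H^{-1}_{\rm loc}$ of the limit domain. After odd reflection in the case of a half-space, $V_\infty$ solves the quintic equation on $J_\infty\times\R^3$ with energy at most $2E$. Hence $\|V_\infty\|_{L^8}\le C$ by (K4), with $C$ independent of $M$.

The rescaled cylinders of the class converge to cylinders with disjoint interiors. On each of them $\int V_\infty^8\ge c$, by \eqref{bubble} and H\"older's inequality. This proves the claim, and also shows that $\|V_\infty\|_{L^8}\ge c$.

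\emph{Step 3: $\|W_\infty\|_{L^8}\ge c$.} Let $S_0$ be the analogue of $S$ in $\R^3$. We claim that
\begin{equation}\label{duh}
V_\infty(s)=W_\infty(s)-\int_\alpha^sS_0(s-s')V_\infty^5(s')\,ds',\qquad s\in J_\infty .
\end{equation}
If $\alpha$ is finite, this holds because $V_\infty-W_\infty$ has zero Cauchy data at $\alpha$. Let $\alpha=-\infty$ and fix $a<s-1$. By uniqueness for the linear equation, \eqref{duh} holds with $a$ in place of $\alpha$ and with an extra term $-Z_a(s)$, where $Z_a$ is a weak limit of the rescalings of the free waves
\[
Z_{n,a}=\int_0^{s_n+r_na}S(\cdot-s')V_n^5(s')\,ds' .
\]
These have bounded energy, and $\|\nabla V_n^5\|_{L^1L^{6/5}}\le C\|V_n\|_{L^4L^{12}}^4\le CM$. For $\theta\in(0,1)$ and $h=\theta r_n$, split $Z_{n,a}$ by means of $e^{-h^2A}$ and $1-e^{-h^2A}$, and apply Lemma \ref{disp} to the first part. As $T_n\to0$, we find that $Z_a(s)$ is the sum of a function with $L^\infty$ norm at most $CM\theta^{-1/2}(s-a)^{-\e}$ and a function with $L^2$ norm at most $C\theta$. So $Z_a(s)\to0$ in distributions as $a\to-\infty$, and \eqref{duh} follows.

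If $\|W_\infty\|_{L^8}$ were small, then $\|W_\infty\|_{L^5L^{10}}$ would be small by \eqref{hold}. By \eqref{duh}, the Strichartz estimate in $\R^3$ and continuity, so would $\|V_\infty\|_{L^5L^{10}}$. Interpolation with $L^\infty L^6$ would then contradict $\|V_\infty\|_{L^8}\ge c$.

\emph{Step 4: there are at most $C$ classes.} Choose a function in $C_c(\R^4)$ for each class, and transport it back by the scaling that preserves the $L^{8/7}$ norm. For distinct classes, the transported functions are asymptotically disjoint in $L^{8/7}$. Testing $W_n$ against their sum and using duality gives
\[
\sum_{\rm classes}\|W_\infty\|_{L^8}^8\le C\liminf_n\|W_n\|_{L^8}^8\le C .
\]
Together with Steps 2 and 3, this yields $M\le C$.
\end{proof}

\subsection{Variation estimates for the wave system}

From now on $\T$ denotes either the identity or $\nabla A^{-1/2}$, and $\Pi$ is the projection onto finitely many eigenfunctions of $A$. Linear equations are solved mode by mode. On $J=[a,b]$ with $|J|\le1$, consider
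\begin{equation}\label{sys}
\partial_sw=v+\rho,\qquad\partial_sv+Aw=\T^*\Phi+G_1,
\end{equation}
and set $d=\|w(a)\|_1+\|v(a)\|+\|\rho\|_{L^1H^1}+\|G_1\|_{L^1H}+\|\Phi\|_{\Y(J)}$.

\begin{lemma}\label{wave}
{\rm(i)} $\sup_J(\|w\|_1+\|v\|)+\|\T w\|_{\X(J)}\le Cd$.

{\rm(ii)} Suppose that the data, $\rho$ and $G_1$ lie in the range of $\Pi$, and that $\T^*\Phi$ is replaced by $\Pi\T^*\Phi$ in \eqref{sys}. Then $\big|\int_J\langle\T^*\Phi,v\rangle\,ds\big|\le Cd\,\|\Phi\|_{\Y(J)}$, with $C$ independent of $\Pi$.
\end{lemma}

\begin{proof}
Take $a=0$, and write $B_r$ for the Besov space $B^{1/2}_{2,r}(\R)$. The elementary inequalities $[\phi]_\R^2\le C\|\phi\|_{L^2}\|\phi'\|_{L^2}$ and $\|\phi(\cdot+h)-\phi\|_{L^2}^2\le|h|[\phi]_\R^2$ give the classical embeddings
\begin{equation}\label{besov}
\phi_\R^*\le C\|\phi\|_{B_1},\qquad\|\mathbf 1_{J'}\phi\|_{B_\infty}\le C\phi_J^*\quad\text{for intervals }J'\subset J.
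\end{equation}

\emph{Step 1: free waves.} Let $\chi\in C_c^\infty(\R)$ equal $1$ on $[0,1]$, and let $\phi_j$ be spectrally supported where $1+\sqrt A\sim2^j$. Plancherel's theorem in $s$, Minkowski's inequality and (K2) give, for $5\le q<\infty$,
\[
\|\chi\T e^{\pm is\sqrt A}\phi_j\|_{L^q_xL^2_s}\le C\|\hat\chi(\lambda\mp\sqrt A)\phi_j\|_{L^2_\lambda L^q_x}\le C2^{j(1-3/q)}\|\phi_j\| .
\]
A derivative in $s$ costs a factor $2^j$. So the norm in $L^q(\Omega;B_1)$ is at most $C2^{j(1/2-3/q)}\|\phi_j\|_1$. Real interpolation between $q=5$ and $q=15/2$, with parameters $(1/2,2)$, shows that $\chi\T e^{\pm is\sqrt A}$ maps $H^1$ into $L^{6,2}(\Omega;B_1)\subset L^6(\Omega;B_1)$. By \eqref{besov} and Besov duality, every free wave $\phi$ of unit energy therefore satisfies
\begin{equation}\label{free}
\|\T\phi\|_{\X(J)}\le C,\qquad\Big|\int_{J'}\langle\Phi,\T\Pi\partial_s\phi\rangle\,ds\Big|\le C\|\Phi\|_{\Y(J)}.
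\end{equation}

\emph{Step 2: energy and work.} Write $(w,v)=(w_0,v_0)+(w_1,v_1)$, where $(w_0,v_0)$ solves \eqref{sys} with $\Phi=0$. By Duhamel's formula, $(w_0,v_0)$ is a superposition of free waves restricted to intervals $[s',b]$. So \eqref{free} gives (i) and (ii) for this part. Testing the equation for $(w_1,v_1)$ against free waves and using \eqref{free} gives $\|w_1\|_1+\|v_1\|\le C\|\Phi\|_{\Y(J)}$. In the setting of (ii), $2\int_J\langle\T^*\Phi,v_1\rangle\,ds=\|w_1(b)\|_1^2+\|v_1(b)\|^2$. It remains to bound $\T w_1$ in $\X(J)$.

\emph{Step 3: the retarded term.} Let $\Psi=e^{-s}\mathbf 1_J\Phi$. Extend $w_1$ by zero for $s<0$ and as a free wave for $s>b$. Then $e^{-s}\T w_1$ is obtained from $\Psi$ by the Fourier multiplier in time $\T R_{\lambda+i}\T^*$. With $N^2=1+\lambda^2$, write this operator as $\mathcal A_0+\mathcal A_1$, corresponding to $R_{iN}$ and $R_{\lambda+i}-R_{iN}$. First,
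\[
\mathcal A_0=\int_0^\infty e^{-h}\,\T e^{-hA}\T^*\,e^{h\partial_s^2}\,dh .
\]
Convolution in time with a Gaussian does not increase $\phi_\R^*$. By (K1), the modulus of the kernel of $\T e^{-hA}\T^*$ has integral in $h$ at most $C|x-y|^{-1}$. For $\T=\nabla A^{-1/2}$, this follows from $\T e^{-hA}\T^*=\int_h^\infty\nabla e^{-rA}\nabla^*dr$. The Hardy--Littlewood--Sobolev inequality now gives $\|\mathcal A_0\Psi\|_{\X(J)}\le C\|\Phi\|_{\Y(J)}$.

Next, let $\Delta_j$, $j\ge0$, be the Littlewood--Paley operators in $s$. For a general $\Psi$ put $b_j(x)=2^{j/2}\|\Delta_j\mathcal A_1\Psi(x,\cdot)\|_{L^2}$. For $p,q\in(5,\infty)$ we have $p'\le2\le q$. So Plancherel's theorem, Minkowski's inequality and \eqref{res2} give
\[
\|b_j\|_{L^q}\le C2^{j(1-3/p-3/q)}\|\Psi\|_{L^{p'}(\Omega;B_\infty)} .
\]
Fix $p$ near $6$, normalize the last norm to $1$, and define $q_0$ by $1/p+1/q_0=1/3$. Estimate $\sum_{j\le k}b_j$ with some $q>q_0$, and $\sum_{j>k}b_j$ with some $q<q_0$. Chebyshev's inequality gives $|\{\sum b_j>2^{3k/q_0}\}|\le C2^{-3k}$. Thus $\mathcal A_1$ maps $L^{p'}(\Omega;B_\infty)$ into $L^{q_0,\infty}(\Omega;B_1)$ for all $p$ near $6$. By the Marcinkiewicz theorem, it maps $L^{6/5}(\Omega;B_\infty)$ into $L^6(\Omega;B_1)$. In view of \eqref{besov}, the proof is complete.
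\end{proof}

\subsection{The linear problem with memory}

On $I=[a,b]$, consider
\begin{equation}\label{lineq}
\partial_{tt}u+Au+A\xi=G,\qquad\xi(t)=\int_0^\infty\mu_t(s)\eta^t(s)\,ds,
\end{equation}
with $z(a)\in\HH_a$, $G\in L^1(I;H^{-1})$ and $\eta$ given by \eqref{eta}. Each mode solves a linear Volterra equation, which determines it uniquely.

By $(M_3)$ and $(M_8)$, $\kappa$ is locally bounded. By $(M_6)$ and $(M_7)$, we then have $\mu\in W^{1,1}(I\times\R^+)$ and
\[
|\kappa'|+\int_0^\infty\nu_t(s)\,ds\le C\kappa^2 .
\]
Extend $u$ to the past by $u(a-s)=u(a)-\eta^a(s)$, so that $\eta^t(t-t')=u(t)-u(t')$. For a.e.\ $t'$, the function $t\mapsto\mu_t(t-t')$ is absolutely continuous with derivative $-\nu_t(t-t')\le0$. For a single mode, differentiate $\mu_t(t-t')(u(t)-u(t'))^j$ in $t$, first for $j=2$ and then for $j=1$, and integrate in $t$ and $t'$. By the theorems of Tonelli and Fubini, we obtain mode by mode
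\begin{equation}\label{ident}
\frac d{dt}\|z\|_{\HH_t}^2+D=2\langle G,\partial_tu\rangle,\qquad\partial_t\xi=\kappa\,\partial_tu-r,\quad\text{where }r=\int_0^\infty\nu_t\eta^t\,ds .
\end{equation}
By the Cauchy--Schwarz inequality and $(M_4)$,
\begin{equation}\label{xi}
\|\xi\|_1^2\le\kappa\|\eta^t\|_{\mathcal M_t}^2\le CD,\qquad\|r\|_1^2\le C\kappa^2D .
\end{equation}

We now separate the creeping part $y$ from the propagating part. Put
\begin{equation}\label{dec}
m=1+\kappa,\qquad\sigma=u+\xi,\qquad w=\frac\sigma{\sqrt m},\qquad v=\partial_tu,\qquad y=u-\frac w{\sqrt m},
\end{equation}
and introduce a new time $s$ by $ds=\sqrt m\,dt$. Since $\partial_t\sigma=mv-r$, we find
\begin{equation}\label{sys2}
\partial_sw=v+\rho,\quad\partial_sv+Aw=\frac G{\sqrt m},\qquad\rho=-\frac rm-\frac{m'\sigma}{2m^2},\quad\partial_ty=\frac rm+\frac{m'\sigma}{m^2}.
\end{equation}
By \eqref{xi},
\begin{equation}\label{rho}
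\|w\|_1\le\|z\|_{\HH_t},\qquad\|\rho\|_1+\|\partial_ty\|_1\le C\big(\|u\|_1+D^{1/2}\big).
\end{equation}

\begin{remark}\label{fail}
Let $\mu_t(s)=e^{-s}$, $G=0$ and $z(0)=(u_0,0,0)$. Then $\sigma\in L^5(0,1;L^{10})$ by \eqref{sys2} and (K3), while $\partial_ty=\sigma/4-y/2$. Hence $u-\frac12e^{-t/2}u_0\in L^5(0,1;L^{10})$. So $u$ itself belongs to this space only if $u_0\in L^{10}$.
\end{remark}

For $k=0,1$ set
\begin{gather*}
\|z\|_{\Z^k(I)}=\sup_{t\in I}\|z(t)\|_{\HH_t^k}+\|\nabla^ku\|_{\X(I)},\qquad\varpi(I)=\big(|I|+\max_I m^{-1}\big)^{1/2},\\
\|G\|_{\N^k(I)}=\inf_{G=G_0+G_1}\big(\|\nabla^kG_0\|_{\Y(I)}+\|G_1\|_{L^1(I;H^k)}\big),
\end{gather*}
where $G_0$ is required to vanish on $\partial\Omega$ if $k=1$.

\begin{lemma}\label{lin}
Let $|I|\le1$ and $d_k=\|z(a)\|_{\HH_a^k}+\|G\|_{\N^k(I)}$. Then
\[
\|z\|_{\Z^k(I)}\le Cd_k,\qquad\int_ID\le Cd_0^2,\qquad[u]_{\X(I)}\le C\varpi(I)\,d_0 .
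\]
\end{lemma}

By iteration, the first bound holds on longer intervals, with $C$ depending only on $|I|$.

\begin{proof}
We take $G=\T^*\Phi+G_1$ and estimate $\T u$ in $\X$. The choice $\T=\mathrm{Id}$ gives the case $k=0$. The case $k=1$ follows by applying the result to $A^{1/2}z$, with $\T=\nabla A^{-1/2}$ and $\Phi=\nabla G_0$. Put $d_*=\|\Phi\|_{\Y(I)}+\|G_1\|_{L^1H}$.

Cut $I$ into intervals $I_j=[t_{j-1},t_j]$ with $\int_{I_j}m\,dt=1$, except that the last integral may be smaller. Since $|(\log m)'|\le Cm$, the variation of $\log m$ on $I_j$ is bounded. With $m_j=m(t_j)$, it follows that
\begin{equation}\label{mj}
\sup_{I_j}m^{-1/2}+\int_{I_j}|(m^{-1/2})'|\,dt\le Cm_j^{-1/2},\qquad\sum_jm_j^{-1}\le C\varpi(I)^2\le C.
\end{equation}
Each $I_j$ has length at most one in the time $s$. Let $M=\sup_I\|z\|_{\HH_t}+(\int_ID)^{1/2}$. By \eqref{rho} and the Cauchy--Schwarz inequality,
\begin{equation}\label{rhoj}
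\int_{I_j}\|\rho\|_1\,ds\le CM,\qquad\int_{I_j}\|m^{-1/2}G_1\|\,ds\le d_*,\qquad\int_I\|\partial_ty\|_1\,dt\le C|I|^{1/2}M .
\end{equation}

To bound $M$, we first replace $z$ by $\Pi z$, so that $M$ is finite. With $\Phi_j=\Phi(t_{j-1})$,
\begin{equation}\label{work}
\int_I\langle\T^*\Phi,v\rangle\,dt=\sum_j\int_{I_j}\Big\langle\T^*\frac{\Phi-\Phi_j}{\sqrt m},v\Big\rangle ds+\sum_j\langle\T^*\Phi_j,u(t_j)-u(t_{j-1})\rangle .
\end{equation}
On $I_j$, the pair $(w-m^{-1/2}A^{-1}\Pi\T^*\Phi_j,\,v)$ solves the projected system \eqref{sys} with $(\Phi-\Phi_j)/\sqrt m$ in place of $\Phi$. By \eqref{mj} and \eqref{rhoj}, it has $d\le C(M+d_*)$. So by Lemma \ref{wave}(ii), the first sum in \eqref{work} is at most $C(M+d_*)\Sigma$, where
\[
\Sigma:=\sum_jm_j^{-1/2}[\Phi]_{\Y(I_j)}\le Cd_*
\]
by \eqref{sum} and \eqref{mj}. In the second sum, insert $u=y+w/\sqrt m$. By \eqref{rhoj}, $y$ contributes at most $CMd_*$. After summation by parts, $w/\sqrt m$ contributes at most $CM(d_*+\Sigma)$. The same bounds hold on every $[a,t]\subset I$, so \eqref{ident} gives
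\[
M^2\le C\big(\|z(a)\|_{\HH_a}^2+Md_*+d_*^2\big).
\]
Hence $M\le C(\|z(a)\|_{\HH_a}+d_*)$. Letting $\Pi$ increase to the identity gives the same bound for $z$ itself.

Now Lemma \ref{wave}(i) gives $\|\T w\|_{\X(I_j)}\le C(M+d_*)$. By \eqref{sum} and \eqref{mj}, $\|m^{-1/2}\T w\|_{\X(I)}\le C\varpi(I)(M+d_*)$. Finally, $[\T y]_{\X(I)}\le C|I|^{1/2}M$ by \eqref{rhoj}, and $\|\T y(a)\|_{L^6}\le CM$.
\end{proof}

\subsection{The nonlinearity}

Fix $\chi\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$. For $L\ge1$ split
\[
f=f_L+f^L,\qquad f_L(u)=\int_0^u\chi(r/L)f'(r)\,dr .
\]
Then $(f^L)'$ vanishes on $[-2L,2L]$ and $|(f^L)''(u)|\le C|u|^3$. So $\big((f^L)'(\phi)\big)^*\le C(\phi^*-L)_+^4$, and H\"older's inequality gives
\begin{align}
\|f^L(u+h)-f^L(u)\|_\Y&\le C\big(\|(u^*-L)_+\|_{L^6}+\|h\|_\X\big)^4\|h\|_\X,\label{n1}\\
\|\nabla^kf^L(u)\|_\Y&\le C\|(u^*-L)_+\|_{L^6}^4\|\nabla^ku\|_\X,\qquad k=0,1.\label{n2}
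\end{align}
For $u\in\X(I)$ define
\[
\Theta(u;I)=\inf_{L\ge1}\Big\{\|(u_I^*-L)_+\|_{L^6}+L|I|^{1/2}\big(1+\|u\|_{\X(I)}\big)\Big\}.
\]
This quantity does not increase when $I$ shrinks. Taking $L=|I'|^{-1/4}$ shows that $\Theta(u;I')\to0$ uniformly over $I'\subset I$ as $|I'|\to0$.

\begin{lemma}\label{non}
If $\Theta(u;I)+\|h\|_{\X(I)}\le\theta<1$, then $\Theta(u+h;I)\le\Theta(u;I)+2\|h\|_{\X(I)}$ and
\[
\|f(u+h)-f(u)\|_{\N^0(I)}\le C\theta^2\|h\|_{\X(I)},\qquad\|f(u)\|_{\N^k(I)}\le C\theta^2\|\nabla^ku\|_{\X(I)} .
\]
\end{lemma}

\begin{proof}
Take a nearly optimal $L$. Then $L|I|^{1/2}\le1$, which gives the first claim. For $f^L$, use \eqref{n1} and \eqref{n2}. For $f_L$, the bound $|f_L'(u)|\le C(1+L^2u^2)$ shows that $f_L'$ has norm at most $C\theta^2$ in $L^1(I;L^3)$ along the segments from $0$ to $u$ and from $u$ to $u+h$. H\"older's inequality finishes the proof.
\end{proof}

\section{Proof of the main results}

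\subsection{Well-posedness}

Fix $\theta_0>0$ so small that the terms $C\theta_0^2$ produced by Lemmas \ref{wave}, \ref{lin} and \ref{non} can be absorbed. We call $I$ \emph{admissible} for $u$ if $\Theta(u;I)\le\theta_0$. Every compact interval on which a solution exists splits into finitely many admissible ones. In estimates with $k=1$, we remove $g$ by subtracting $(A^{-1}g,0,0)$ from $z$.

\begin{lemma}\label{local}
Solutions exist locally and are unique. They satisfy $(u,\partial_tu)\in C(H^1\times H)$ and \eqref{energy}. Let $z$ be a solution on $I=[a,b]$, and let $I$ split into $n$ admissible intervals. Then there are $C_n,\e_n>0$, depending only on $n$, such that:
\begin{itemize}
\item[(i)] $\|z\|_{\Z^k(I)}\le C_n(1+\|z(a)\|_{\HH_a^k})$ for $k=0,1$;
\item[(ii)] each $\tilde z_a$ with $\|\tilde z_a-z(a)\|_{\HH_a}\le\e_n$ generates a solution $\tilde z$ on $I$, and $\|\tilde z-z\|_{\Z^0(I)}\le C_n\|\tilde z_a-z(a)\|_{\HH_a}$.
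\end{itemize}
\end{lemma}

\begin{proof}
For given data, let $\Gamma u$ be the solution of \eqref{lineq} with $G=g-f(u)$. Let $I$ be admissible for some $u_0\in\X(I)$. By Lemmas \ref{lin} and \ref{non}, $\Gamma$ is $\frac12$-Lipschitz on the ball of radius $\theta_0$ about $u_0$ in $\X(I)$. It therefore has a unique fixed point there if $\|\Gamma u_0-u_0\|_\X\le\theta_0/2$.

For local existence, let $u_0$ be the linear solution with $G=g$ and take $I$ short. For (ii), take $u_0=u$ on each admissible interval in turn. Two solutions with the same data are close in $\X$ on a short interval, so they coincide there. Uniqueness follows.

On an admissible interval, (i) follows by absorption once we know that $\|z\|_{\Z^k}$ is finite. For $k=0$ this is so by Lemma \ref{lin}. For $k=1$, cut $I$ into intervals so short that, on each of them, the linear solution $u_0$ with the same data lies within $\theta_0$ of $u$. If the data are in $\HH^1$, the iterates $\Gamma^ju_0$ converge to $u$ and are bounded in $\Z^1$, by Lemmas \ref{lin} and \ref{non}. So $u\in L^\infty H^2$. Then $f(u)\in L^\infty H^1$, and $\|z\|_{\Z^1}<\infty$ by Lemma \ref{lin}. We then pass to the next interval.

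For data in $\HH_a^1$, continuity in time is clear and \eqref{energy} follows from \eqref{ident}. Both properties extend to all solutions by density, using (ii) and the bound for $\int D$ in Lemma \ref{lin} applied to differences.
\end{proof}

By \eqref{f}, $c\|z\|_{\HH_t}^2-C\le\mathcal L\le\Q(\|z\|_{\HH_t})$. Hence, as long as the solution exists,
\begin{equation}\label{apriori}
\|z(t)\|_{\HH_t}^2+\int_\tau^tD\le\Q(\|z(\tau)\|_{\HH_\tau}).
\end{equation}

The next lemma controls a solution in terms of its energy and of a regular approximation to the creeping part $y$ defined in \eqref{dec}.

\begin{lemma}\label{key}
For every $R$ there is $\ell=\ell(R)\in(0,1]$, and for every $K$ there is an integer $n(R,K)$, with the following property. Let $z$ be a solution on $I=[a,b]$ with $|I|\le\ell$ and $\|z(a)\|_{\HH_a}\le R$. Suppose that $\|y(a)-e\|_1\le\ell$ for some $e$ with $\|e\|_2\le K$. Then $I$ splits into at most $n(R,K)$ admissible intervals.
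\end{lemma}

\begin{proof}
By \eqref{rho} and \eqref{apriori}, $\|e\|_1\le\Q(R)$ and
\begin{equation}\label{ye}
\|y-e\|_{\X(I)}\le\Q(R)\ell^{1/2}.
\end{equation}
We choose in turn small numbers $\varpi_0(R)$, $\ell(R)$ and $\ell'(R,K)\le\ell$.

\emph{Case 1: $\varpi(I)\le\varpi_0$.} Since $\|f(u)\|_\Y\le C(1+\|u\|_\X^5)$, Lemma \ref{lin} gives
\[
[u]_{\X([a,t])}\le C\varpi_0\big(\Q(R)+[u]_{\X([a,t])}^5\big),\qquad t\in I.
\]
By continuity, $[u]_{\X(I)}\le\Q(R)\varpi_0$. Also $\|u(a)-y(a)\|_1\le R\varpi_0$. So $\|u-e\|_{\X(I)}\le\theta_0/4$ if $\varpi_0$ and $\ell$ are small. As $\Theta(e;I')\le C(1+K)^2|I'|^{1/2}$, every subinterval of length at most $\ell'$ is admissible for $u$.

\emph{Case 2: $\varpi(I)>\varpi_0$.} The function $1/m$ is globally Lipschitz. So for small $\ell$ we have $m+|m'|\le\Q(R)$ on $I$. It suffices to split each $I'=[a',b']\subset I$ with $|I'|\le\ell'$ into at most $n_0(R)$ admissible intervals.

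Put $m_0=m(a')$, $\hat u=e+w/\sqrt{m_0}$ and $\hat v=v/\sqrt{m_0}$. Let $V$ solve
\[
\partial_{ss}V+AV+\gamma m_0^{-1}V^5=0,\qquad(V,\partial_sV)=(\hat u,\hat v)\ \text{ at }t=a' .
\]
Apply Theorem \ref{ets} to $(\gamma/m_0)^{1/4}V$, or use (K3) if $\gamma=0$, and then apply Lemma \ref{wave}. This gives
\[
\|V\|_{L^5(I';L^{10})}+\|V\|_{\X(I')}\le\Q(R).
\]
Given $\e\in(0,1)$, by \eqref{sum} we can cut $I'$ into at most $\Q(R)\e^{-6}$ intervals $I''$ on which $[V]_\X\le\e$ and $\|V\|_{L^5L^{10}}\le\e$. Each $I''$ contains a time $t''$ with $\|V(t'')\|_{L^{10}}^5\le\e^5/|I''|$, and $V^*_{I''}\le|V(t'')|+2[V]_{I''}$. Hence
\[
\|(V_{I''}^*-L)_+\|_{L^6}\le2\e+\big(L^{-4}|I''|^{-2}\e^{10}\big)^{1/6}.
\]
Define $L$ by $L|I''|^{1/2}(1+\|V\|_{\X(I')})=\theta_0/4$; then $L\ge1$ if $\ell'$ is small. Choosing $\e=\e(R)$, we obtain at most $n_0(R)$ intervals $I''$ with $\Theta(V;I'')\le\theta_0/2$. By Lemma \ref{non}, it remains to prove that $\|u-V\|_{\X(I')}\le\theta_0/4$.

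By \eqref{sys2}, the pair $(\hat u-V,\hat v-\partial_sV)$ solves \eqref{sys} with zero data, with $\rho/\sqrt{m_0}$ in place of $\rho$, and with right-hand side
\[
-\frac{f(u)-f(V)}{\sqrt{mm_0}}+\mathcal G,\qquad\mathcal G=Ae+\frac{g-\tilde f(V)}{\sqrt{mm_0}}+\gamma\Big(\frac1{m_0}-\frac1{\sqrt{mm_0}}\Big)V^5,
\]
where $\tilde f(u)=f(u)-\gamma u^5$. Since $\tilde f=o(|u|^5)$ and $\tilde f''=O(|u|^3)$, Taylor's formula gives $\tilde f'=o(u^4)$. Splitting $\tilde f$ as we did $f$, we get $\|\tilde f^L(V)\|_\Y\le o(1)\|V\|_\X^5$ as $L\to\infty$, while each $\tilde f_L$ is bounded. So for $\ell'=\ell'(R,K)$ small enough,
\[
\|\mathcal G\|_{\N^0(I')}+\|\rho\|_{L^1(I';H^1)}\le\ell^{1/2},\qquad\big((mm_0)^{-1/2}\big)^*_{I'}\le2,
\]
where the integrals are taken in the time $s$.

Suppose that $\|u-V\|_{\X([a',t])}\le\theta_0/4$. From \eqref{ye} and the identity
\[
u-\hat u=(y-e)+\big(1-\sqrt{m/m_0}\big)(u-y)
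\]
we get $\|u-\hat u\|_{\X([a',t])}\le\Q(R)\ell^{1/2}$. On each $I''\cap[a',t]$, Lemma \ref{non} gives
\[
\|f(u)-f(V)\|_{\N^0}\le C\theta_0^2\big(\|\hat u-V\|_\X+\Q(R)\ell^{1/2}\big).
\]
Apply Lemma \ref{wave}(i) on these intervals in turn, absorbing the first term. As there are at most $n_0(R)$ of them, we obtain $\|u-V\|_{\X([a',t])}\le\Q(R)\ell^{1/2}$. This is at most $\theta_0/8$ if $\ell=\ell(R)$ is small. The same bound holds for $t=a'$ by \eqref{ye}. By continuity, it holds for $t=b'$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{wp}}]
By Lemma \ref{local}, only global existence remains to be shown. Suppose that the maximal time $T^*$ is finite, and let $R=\sup\|z(t)\|_{\HH_t}$, which is finite by \eqref{apriori}. Choose $a<T^*$ with $T^*-a\le\ell(R)$, and then $e\in H^2$ with $\|y(a)-e\|_1\le\ell(R)$. Lemmas \ref{key} and \ref{local}(i) bound $\|u\|_{\X([a,b])}$ uniformly in $b<T^*$. By monotone convergence, for a.e.\ $x$ the function $u(x,\cdot)$ has finite $2$-variation on $[a,T^*)$, hence a limit at $T^*$, and $u\in\X([a,T^*])$. Then $f(u)\in\Y([a,T^*])$, and Lemma \ref{lin} extends $z$ to $T^*$ with $z(T^*)\in\HH_{T^*}$. Local existence at $T^*$ gives a contradiction.
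\end{proof}

For regular solutions we may take $e=y(a)$ in Lemma \ref{key}, since $\|y\|_2\le2\|z\|_{\HH_t^1}$. Using Lemmas \ref{key} and \ref{local} alternately on consecutive intervals of length $\ell$, we obtain the following.

\begin{corollary}\label{finite}
Given $K$ and $T$, there are $C,\e>0$ with the following property. If $z(\tau)\in\BB_\tau^1(K)$, $\|\tilde z(\tau)-z(\tau)\|_{\HH_\tau}\le\e$ and $I=[\tau,\tau+T]$, then
\[
\|z\|_{\Z^1(I)}\le C,\qquad\|\tilde z-z\|_{\Z^0(I)}\le C\|\tilde z(\tau)-z(\tau)\|_{\HH_\tau}.
\]
\end{corollary}

\subsection{The exponential attractor}

Let $\mathcal S$ be the set of stationary solutions $(e,0,0)$, where $e\in H^1$ and $Ae+f(e)=g$. Testing with $e$ bounds $\|e\|_1$. Choose $c_0$ with $f'\ge-c_0$. Testing with $f(e_j)+c_0e_j$, where $e_j$ is the truncation of $e$ at height $j$, gives $\|f(e)+c_0e\|\le\|g+c_0e\|$. So $\mathcal S$ is bounded in $\HH_t^1$.

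\begin{lemma}\label{quiet}
For all $R,\e>0$ there is $d>0$ with the following property. If $\|z(a)\|_{\HH_a}\le R$ and $\int_a^{a+1}D\le d$, then $\dist_{\HH_t}(z(t),\mathcal S)<\e$ for some $t\in[a,a+1]$.
\end{lemma}

\begin{proof}
Let $I=[a,a+1]$, $d\le1$ and $q=u-\xi/\kappa$. By \eqref{ident}, $\partial_tq=r/\kappa+\kappa'\xi/\kappa^2$. By \eqref{xi} and $(M_5)$, the element $u_0=q(a)$ satisfies $\|u_0\|_1\le CR$ and
\[
\int_I\big(\|u-u_0\|_1^2+\|\xi\|_1^2+\|\eta^t\|_{\mathcal M_t}^2\big)\,dt\le Cd .
\]
Let $\chi\ge0$ be a translate of a fixed smooth bump, supported inside $I$ and of integral one. The equation bounds $\partial_{tt}u$ in $L^2(I;H^{-1})$, so
\[
\int\chi\|\partial_tu\|^2\,dt=-\int\langle\chi\,\partial_{tt}u+\chi'\partial_tu,\,u-u_0\rangle\,dt\le\Q(R)\sqrt d .
\]
Hence $\|z(t)-(u_0,0,0)\|_{\HH_t}^2\le\Q(R)\sqrt d$ for some $t\in I$. Now integrate \eqref{eq} against $\chi$. Since $\int\chi\,\partial_{tt}u=\int\chi''(u-u_0)$, and $f:H^1\to H^{-1}$ is Lipschitz on bounded sets, we get
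\[
\|Au_0+f(u_0)-g\|_{-1}\le\Q(R)\sqrt d .
\]
Finally, if $u_j$ is bounded in $H^1$ and $Au_j+f(u_j)\to g$ in $H^{-1}$, then $\|u_j-u_k\|_1^2\le c_0\|u_j-u_k\|^2+o(1)$. So a subsequence converges in $H^1$ to an equilibrium. Therefore $(u_0,0,0)$ is uniformly close to $\mathcal S$ when $d$ is small.
\end{proof}

\begin{lemma}\label{absorb}
There is $R_1$ such that, for every $K$ and a suitable $T_K$,
\[
U(t,\tau)\BB_\tau^1(K)\subset\BB_t^1(R_1)\quad\text{whenever }t-\tau\ge T_K .
\]
\end{lemma}

\begin{proof}
Fix $T\ge1$ with $C_0e^{-\omega T}\le1/4$. Call a time $a$ \emph{quiet} if $z(a)$ lies within $\e$ of some $(e,0,0)\in\mathcal S$ in $\HH_a$, where $\e$ is a small constant independent of $K$.

Let $a$ be quiet and $I=[a,a+T+1]$. By Corollary \ref{finite}, $\|u-e\|_{\X(I)}\le C\e$. So $I$ splits into a fixed number of intervals admissible for $u$, and Lemma \ref{local}(i) gives $\|\nabla u\|_{\X(I)}\le C(1+\|z(a)\|_{\HH_a^1})$. Fix $L\ge1$ bounding all equilibria in $L^\infty$. By \eqref{n2} and \eqref{apriori},
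\[
\|\nabla f^L(u)\|_{\Y(I)}\le C\e^4\big(1+\|z(a)\|_{\HH_a^1}\big),\qquad\sup_I\|f_L(u)\|_1\le C .
\]
For small $\e$, (K6) and Lemma \ref{lin} now yield
\begin{equation}\label{half}
\|z(t)\|_{\HH_t^1}\le\tfrac12\|z(a)\|_{\HH_a^1}+C_1,\qquad t\in[a+T,a+T+1],
\end{equation}
with $C_1$ independent of $K$.

Set $t_0=\tau$, and choose $t_{j+1}$ in the window $[t_j+T,t_j+T+1]$, quiet if possible. The windows do not overlap. By \eqref{apriori} and Lemma \ref{quiet}, at most $\Q(K)$ of the $t_j$ fail to be quiet. Use Corollary \ref{finite} after these times and \eqref{half} after the others. This bounds all the $\|z(t_j)\|_{\HH^1_{t_j}}$, and Corollary \ref{finite} then gives
\[
\sup_{t\ge\tau}\|z(t)\|_{\HH_t^1}\le\Q_1(K)
\]
for an increasing function $\Q_1$. Choose $l$ with $2^{-l}\Q_1(K)\le1$. Within a time depending only on $K$ there occur $l$ consecutive quiet $t_j$. At the next $t_j$, the norm is at most $2C_1+1$ by \eqref{half}. From then on it is at most $R_1:=\Q_1(2C_1+1)$.
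\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $R_*=R_1+1$ and $B(t)=\BB_t^1(R_*)$. This set is closed in $\HH_t$, and it contains $\mathcal S$ by Lemma \ref{absorb}. Fix $T$ such that $C_0e^{-\omega T}\le1/4$ and
\begin{equation}\label{room}
U(t,\tau)B(\tau)\subset\BB_t^1(R_1)\qquad\text{for }t-\tau\ge T .
\end{equation}
Then $(H_1)$ holds. Write $I=[\tau,\tau+T]$.

\emph{Conditions $(H_2)$ and $(H_3)$.} Here we follow the quasi-stability argument of \cite{LY}, which goes back to \cite{CL}. Let $z_1,z_2$ start in $B(\tau)$, and let $\bar z=z_1-z_2$. By Corollary \ref{finite}, $u_1$ and $u_2$ are bounded in $L^\infty(\Omega\times I)$. So $\|f(u_1)-f(u_2)\|\le C\|\bar u\|$, and (K6) and Lemma \ref{lin} give
\[
\|\bar z(t)\|_{\HH_t}\le C_0e^{-\omega(t-\tau)}\|\bar z(\tau)\|_{\HH_\tau}+C\int_\tau^t\|\bar u\|,\qquad t\in I.
\]
Gronwall's lemma gives $(H_2)$. Condition $(H_3)$ holds with $\vartheta=1/4$ and
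\[
Z=L^2(0,T;H^1)\cap W^{1,2}(0,T;H),\qquad n_Z=C\|\cdot\|_{L^2(0,T;H)},\qquad K_\tau z_\tau=u(\tau+\cdot).
\]

\emph{Condition $(H_4)$.} Let $z(\tau)\in B(\tau)$, and let $d=\|\tilde z(\tau)-z(\tau)\|_{\HH_\tau}\le\e$ with $\e$ small. Corollary \ref{finite} gives $\|z\|_{\Z^1(I)}\le C$ and $\|\tilde z-z\|_{\Z^0(I)}\le Cd$. This is the first half of $(H_4)$.

For any $t_0<\dots<t_n$ in $I$, the function
\[
\max_i|u(t_i)|+\Big(\sum_i|u(t_i)-u(t_{i-1})|^2\Big)^{1/2}
\]
belongs to $W_0^{1,6}(\Omega)$, and its gradient is bounded by $(\nabla u)_I^*$. By Morrey's inequality, $u_I^*\le L$ a.e.\ for a fixed $L\ge1$. So \eqref{n1} gives $\|f^L(\tilde u)-f^L(u)\|_{\Y(I)}\le Cd^5$. Since $f_L'$ and $f_L''$ are bounded,
\[
\|f_L(\tilde u)-f_L(u)\|_1\le C(1+\|u\|_2)\|\tilde u-u\|_1\le Cd .
\]
Apply Lemma \ref{lin} with $k=0$ to the first difference and with $k=1$ to the second. At time $t=\tau+T$ we obtain
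\[
\tilde z(t)=z(t)+z'+z'',\qquad\|z'\|_{\HH_t^1}\le Cd,\qquad\|z''\|_{\HH_t}\le\tfrac14d+Cd^5,
\]
where $z''$ includes $U_0(t,\tau)(\tilde z(\tau)-z(\tau))$. If $\e$ is small, then $z(t)+z'\in B(t)$ by \eqref{room}, and $\|z''\|_{\HH_t}\le d/2$. This proves $(H_4)$.

\emph{Condition $(H_5)$.} Let $\|z(\tau)\|_{\HH_\tau}\le R$. By \eqref{apriori}, $\int D\le\Q(R)/n$ on one of the first $n$ unit intervals after $\tau$. For $n=n(R,\e)$, Lemma \ref{quiet} gives a time $t_0$ in that interval at which $z(t_0)$ lies within $\e$ of $\mathcal S\subset B(t_0)$.

Corollary \ref{loc} now provides a time-dependent exponential attractor with $E(t)\subset\BB_t^1(R_*)$.
\end{proof}

\end{document}
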